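\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Linear Time Bound for the\\ Fr\'echet Distance Between Curves with Long Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deciding whether two polygonal curves in $\Reals^d$ have Fr\'echet distance at most $\eps$ takes nearly quadratic time in general. Gudmundsson, Mirzanezhad, Mohades and Wenk showed that linear time suffices if the edges of one curve are longer than $2\eps$ and those of the other are longer than $(1+\sqrt d)\eps$. We give a short proof of this theorem. A single scan records when the first curve comes close to each successive vertex of the second. These times confine every good matching to a linear number of cells of the free-space diagram, and the classical dynamic program is run on those cells only. The argument also (1) replaces $\sqrt d$ by $\sqrt2$ for all $d\ge2$, (2) covers the variant in which only one curve has long edges, (3) computes the exact distance in linear time when both curves have long edges, and (4) recovers the original greedy algorithm and its query data structure.
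\end{abstract}

\section{Introduction}

Clustering trajectories, verifying signatures and aligning proteins all require a way to compare curves, and the Fr\'echet distance is a standard choice. Two points move forward along the two curves, and the distance is the smallest bound on their separation that they can maintain from start to finish. For curves with $n$ and $m$ vertices, Alt and Godau~\cite{AG} decide in $O(nm)$ time whether it is at most $\eps$. Gudmundsson, Mirzanezhad, Mohades and Wenk~\cite{GMMW} discovered that $O(n+m)$ time is enough when the edges are long compared to $\eps$. The purpose of this paper is to prove their theorem more simply.

\subsection{Related Work}

Bringmann~\cite{Bri} ruled out strongly subquadratic exact algorithms under the Strong Exponential Time Hypothesis. Logarithmic factors can be saved, see Chan and Hair~\cite{CH}, and Huang et al.~\cite{HWZ} obtained a constant-factor approximation in $O(n^{1+\eta})$ time for $m\le n$ and any fixed $\eta>0$. For $c$-packed curves, Driemel et al.~\cite{DHW} gave a near-linear approximation scheme, which Blank et al.~\cite{BDHR} made linear.

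For long edges, Gudmundsson et al.~\cite{GMMW} match each edge of one curve greedily to the longest possible prefix of what remains of the other. Their proof characterizes the curves close to a segment by monotonicity and by \emph{orthogonal matchings}, bounds the tail of a longest prefix by a ball, and applies an exchange argument, the \emph{Cutting Lemma}, inductively. Van der Horst et al.~\cite[Section~4]{HKOS} gave a short checkerboard argument in dimension one, showing that the reachable free space stays near the diagonal. In higher dimensions they assume that the coordinate projections have few short monotone pieces. This does not follow from the hypothesis of~\cite{GMMW}, since a long edge can have an arbitrarily short projection. Barbay~\cite{Bar} used a band around the diagonal to speed up the dynamic program for the discrete Fr\'echet distance. We know of no proof of the theorem in general dimension other than the original one.

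\subsection{Our Contribution}

Let $l_P$ and $l_Q$ be the shortest edge lengths of the curves $P$ and $Q$, and put $c_d=\min\{\sqrt d,\sqrt2\}$. Theorem~\ref{thm:main} decides whether the Fr\'echet distance is at most $\eps$ in $O(n+m)$ time, provided that
\begin{equation}\label{eq:hyp}
\bigl(\,l_P>2\eps\ \text{ and }\ l_Q>(1+c_d)\eps\,\bigr)\qquad\text{or}\qquad l_Q>4\eps .
\end{equation}
As $c_d\le\sqrt d$, this contains the main theorem of~\cite{GMMW} together with its one-sided variant. The entire proof is in Sections~\ref{sec:single}--\ref{sec:alg}. It needs no orthogonal matchings, no longest prefixes and no exchange argument, and the running time is a count of cells. The only facts it imports are the basic ones about the free-space diagram listed in Section~\ref{sec:fsd}.

The remaining sections contain consequences. Section~\ref{sec:greedy} deduces that the greedy algorithm of~\cite{GMMW} is correct and linear, and Section~\ref{sec:tight} shows that $1+\sqrt2$ is the best constant for it. Section~\ref{sec:opt} computes the distance exactly in $O(n+m)$ time, which improves both the $O((n+m)\log(n+m))$ algorithm and the $\sqrt d$-approximation of~\cite{GMMW}. Section~\ref{sec:ds} recovers their $O(m\log^2n)$ query bound in the plane. We do not treat their faster queries for $x$-monotone curves.

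Several ingredients come from earlier work, although we prove all of them here. Lemma~\ref{lem:forward} is the monotonicity observation of~\cite{GMMW}, which also drives the checkerboard argument of~\cite{HKOS}. Lemma~\ref{lem:ball} is a sharper form of the two ball lemmas of~\cite{GMMW}, the second of which is adapted from Gudmundsson and Smid~\cite{GS}. First entries into balls also occur in~\cite{GMMW}, where they are defined from the output of the greedy algorithm and used to list critical values. The new step is to define them without reference to any matching and to show that they confine every matching of small width (Lemma~\ref{lem:interlace}).

\section{Preliminaries}

Let $P:[1,n]\to\Reals^d$ and $Q:[1,m]\to\Reals^d$, with $n,m\ge2$, interpolate linearly between the vertices $p_i=P(i)$ and $q_j=Q(j)$. We write $P[a,b]$ for the part of $P$ over $[a,b]$, and $B(x,r)$ for the closed Euclidean ball with center $x$ and radius $r$. The dimension is constant, and arithmetic operations, comparisons and square roots take unit time.

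\subsection{Fr\'echet Distance and Free-Space Diagram}\label{sec:fsd}

The rectangle $[1,n]\times[1,m]$ is divided into \emph{cells} $C_{i,j}=[i,i+1]\times[j,j+1]$. The cells with a common $j$ form \emph{row} $j$. The \emph{weight} of a point $(s,t)$ is $\|P(s)-Q(t)\|$. A \emph{path} is a continuous curve in the rectangle that is non-decreasing in both coordinates, and its \emph{width} is the largest weight on it. A \emph{matching} is a path from $(1,1)$ to $(n,m)$. The Fr\'echet distance $\delta_F(P,Q)$ is the least width of a matching; the minimum is attained~\cite{AG}. Points of weight at most $\eps$ and paths of width at most $\eps$ are \emph{free}.

On each cell the weight is the norm of an affine function, hence convex. So a segment joining two free points of a cell consists of free points. This gives the \emph{propagation step} of Alt and Godau~\cite{AG}: given a possibly empty interval of free points on each of the left and bottom sides of a cell, the points of the right and top sides that can be reached from them by free paths in the cell form one interval per side, and these intervals can be found in constant time.

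Given a matching, choose $1=s_1\le\dots\le s_m=n$ such that it passes through every $(s_j,j)$, and let $i_j=\min\{\lfloor s_j\rfloor,n-1\}$. Its \emph{cell sequence} lists $C_{i_j,j},\dots,C_{i_{j+1},j}$ for $j=1,\dots,m-1$. The matching traverses these cells in order, moving from each to the next through the right or top side.

\subsection{The Main Idea}

Walk along $P$ until it comes close to $q_2$, continue until it comes close to $q_3$, and so on. Call the stopping times $\alpha_2,\alpha_3,\dots$. A good matching cannot reach $q_j$ before time $\alpha_j$. It cannot be very late either: from time $\alpha_j$ until the matching reaches $q_j$, the curve $P$ is trapped near $q_j$ and so stays away from $q_{j+1}$. Thus the matching reaches $q_j$ between $\alpha_j$ and $\alpha_{j+1}$, and in row $j$ only the cells between $\alpha_j$ and $\alpha_{j+2}$ matter. Their total number is linear.

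\section{A Corridor Decision Algorithm}

We first study one edge of $Q$ (Section~\ref{sec:single}), then the whole curve (Section~\ref{sec:many}), and then state the algorithm (Section~\ref{sec:alg}). Fix $r>0$ such that one of the following holds, and define $\rho$ accordingly:
\begin{itemize}
\item[(A)] $l_P\ge2r$ and $l_Q\ge(1+\rho)r$, where $\rho=c_d$;
\item[(B)] $l_Q\ge(1+\rho)r$, where $\rho=3$.
\end{itemize}
A path is \emph{narrow} if its width is less than $r$. Under hypothesis~\eqref{eq:hyp} we take $r=\min\{l_P/2,\,l_Q/(1+c_d)\}$ or $r=l_Q/4$, respectively. Then $r>\eps$, so every free path is narrow.

\subsection{A Single Segment}\label{sec:single}

A long edge that is matched in full to part of a segment must point along that segment.

\begin{lemma}[Forward Edge]\label{lem:forward}
If $l_P\ge2r$ and a narrow path crosses $C_{i,j}$ from its left side to its right side, then $\langle p_{i+1}-p_i,\,q_{j+1}-q_j\rangle>0$.
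\end{lemma}

\begin{proof}
Let the path run from $(i,t)$ to $(i+1,t')$, and put $x=p_{i+1}-p_i$ and $y=Q(t')-Q(t)$. Then $\|x-y\|<2r\le\|x\|$, and squaring gives $\langle x,y\rangle>0$. The vector $y$ is a non-negative multiple of $q_{j+1}-q_j$.
\end{proof}

Next we show that once $P$ has come near the end of the segment, it stays there.

\begin{lemma}[Trapping]\label{lem:ball}
Suppose that a narrow path runs from $(a,j-1)$ to $(b,j)$, and that $P(\alpha)\in B(q_j,r)$ for some $\alpha\in[a,b]$. Then $P[\alpha,b]\subseteq B(q_j,\rho r)$.
\end{lemma}

\begin{proof}
Let $e$ be the edge from $q_{j-1}$ to $q_j$, and let $s\in[\alpha,b]$.

In case (B), the path matches $P(\alpha)$ and $P(s)$ to points $x$ and $y$ of $e$, with $y$ between $x$ and $q_j$. Hence $\|P(s)-q_j\|\le r+\|y-q_j\|\le r+\|x-q_j\|\le3r$.

In case (A), let $u$ be the unit direction of $e$ and put $h(t)=\langle P(t)-q_j,u\rangle$. We have $h(\alpha)\ge-r$ and $h(b)>-r$, while $h(a)<-r$ because $e$ has length at least $2r$. Cut $[a,b]$ at the integers, so that $h$ is affine on each piece. If $h(s)<-r$, then some piece starts with $h\ge-r$ and ends with $h<-r$. It is not the first piece, as $h(a)<-r$, nor the last, as $h(b)>-r$. So it is a whole edge of $P$ on which $h$ decreases, contradicting Lemma~\ref{lem:forward}.

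Thus $h(s)\ge-r$. Recall that $P(s)$ is within distance $r$ of $e$. If $h(s)\ge0$, its nearest point on $e$ is $q_j$ and we are done. Otherwise the components of $P(s)-q_j$ parallel and orthogonal to $u$ both have length at most $r$, and the second vanishes if $d=1$. Hence $\|P(s)-q_j\|\le c_dr$.
\end{proof}

\subsection{More than One Segment}\label{sec:many}

\begin{definition}[Checkpoints and Corridor]
The \emph{checkpoints} are $\alpha_1=1$, $\alpha_{m+1}=n$ and
\[
\alpha_j=\inf\bigl(\{s\in[\alpha_{j-1},n] : \|P(s)-q_j\|<r\}\cup\{n\}\bigr)\qquad(2\le j\le m).
\]
The \emph{corridor} is the set of cells $C_{i,j}$ for which $[i,i+1]$ meets $[\alpha_j,\alpha_{j+2}]$.
\end{definition}

\begin{lemma}[Interlacing]\label{lem:interlace}
If a narrow path passes through $(s_1,1),\dots,(s_k,k)$ and $s_1=1$, then $\alpha_j\le s_j\le\alpha_{j+1}$ for all $j\le k$. In particular, the cell sequence of every narrow matching lies in the corridor.
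\end{lemma}

\begin{proof}
The case $j=1$ is clear. Let $j\ge2$ and assume $\alpha_{j-1}\le s_{j-1}\le\alpha_j$. Since $s_j\ge\alpha_{j-1}$ and $\|P(s_j)-q_j\|<r$, we get $\alpha_j\le s_j$ and $P(\alpha_j)\in B(q_j,r)$. So Lemma~\ref{lem:ball} applies with $a=s_{j-1}$ and $b=s_j$, and gives $P[\alpha_j,s_j]\subseteq B(q_j,\rho r)$. If $j<m$, all points of this ball are at distance at least $l_Q-\rho r\ge r$ from $q_{j+1}$, and therefore $\alpha_{j+1}\ge s_j$. If $j=m$, then $\alpha_{j+1}=n\ge s_j$.

Finally, if $C_{i,j}$ is in the cell sequence, then $[i,i+1]$ meets $[s_j,s_{j+1}]\subseteq[\alpha_j,\alpha_{j+2}]$.
\end{proof}

\subsection{The Decision Algorithm}\label{sec:alg}

\begin{algo}[Decide whether $\delta_F(P,Q)\le\eps$]\label{alg:decide}\leavevmode
\begin{enumerate}
\item Compute the checkpoints. If $(1,1)$ is free, mark it on the left side of $C_{1,1}$.
\item Visit the corridor cells row by row, from left to right. In each, apply the propagation step to the marked points of the left and bottom sides, and mark the points obtained.
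\item Answer ``Yes'' if $(n,m)$ is marked, and ``No'' otherwise.
\end{enumerate}
\end{algo}

\begin{theorem}[Correctness and Runtime]\label{thm:main}
Let $\eps>0$. Suppose that $l_P>2\eps$ and $l_Q>(1+c_d)\eps$, or that $l_Q>4\eps$. Then Algorithm~\ref{alg:decide} decides whether $\delta_F(P,Q)\le\eps$ in $O(n+m)$ time.
\end{theorem}

\begin{proof}
Every marked point is the end of a free path from $(1,1)$, so the answer ``Yes'' is always correct. Conversely, a free matching is narrow, so its cell sequence lies in the corridor by Lemma~\ref{lem:interlace}. By induction along this sequence, the point where the matching leaves each cell is marked. The last such point is $(n,m)$.

The checkpoints are found in one scan: each step intersects an edge of $P$ with a ball, and then advances to the next edge of $P$ or the next vertex of $Q$. The corridor has at most
\[
\sum_{j=1}^{m-1}(\alpha_{j+2}-\alpha_j+2)\le2(n-1)+2(m-1)
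\]
cells, and each takes constant time.
\end{proof}

This completes the proof of the main theorem. The borderline case considered in~\cite{GMMW}, where (A) holds only with $r=\eps$, needs no further argument. A matching of width less than $\eps$ is still narrow and free, so ``Yes'' implies $\delta_F(P,Q)\le\eps$ and ``No'' implies $\delta_F(P,Q)\ge\eps$.

\subsection{The Greedy Algorithm}\label{sec:greedy}

The algorithm of~\cite{GMMW} sets $\gamma_1=1$ and lets $\gamma_{j+1}$ be the largest $s$ such that a free path runs from $(\gamma_j,j)$ to $(s,j+1)$. It answers ``Yes'' if all $\gamma_j$ exist and $\gamma_m=n$. The checkpoints explain why this works, and they tell each search where to stop. The vertical segment in the proof below is taken from the Cutting Lemma of~\cite{GMMW}.

\begin{theorem}[Greedy]\label{thm:greedy}
Under the hypothesis of Theorem~\ref{thm:main}, the greedy algorithm is correct and can be implemented in $O(n+m)$ time.
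\end{theorem}

\begin{proof}
The paths found by the algorithm concatenate to a free path from $(1,1)$. So ``Yes'' is always correct, and Lemma~\ref{lem:interlace} gives $\alpha_j\le\gamma_j\le\alpha_{j+1}$ whenever $\gamma_j$ exists. We may therefore search for $\gamma_{j+1}$ by propagating from $(\gamma_j,j)$ through the corridor cells of row $j$ only. This takes $O(n+m)$ time in total.

Now let a free matching pass through the points $(s_j,j)$, with $s_1=1$ and $s_m=n$. Assume inductively that $\gamma_j$ exists and $\gamma_j\ge s_j$, where $j<m$. Since $\gamma_j\le\alpha_{j+1}\le s_{j+1}$, the matching has a point $(\gamma_j,t)$ between $(s_j,j)$ and $(s_{j+1},j+1)$. The vertical segment from $(\gamma_j,j)$ to this point is free by convexity. Following it and then the matching shows that $\gamma_{j+1}$ exists and $\gamma_{j+1}\ge s_{j+1}$. Hence $\gamma_m=n$.
\end{proof}

\subsection{Necessity of the Assumption}\label{sec:tight}

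For $d\ge2$, the constant $1+\sqrt2$ in Theorem~\ref{thm:greedy} cannot be lowered. Let $\eps=1$, $0<\eta<1$ and $z=(-1+\eta,1)$, and take the plane curves
\[
P:\ (-10,0),\ (-1-\eta,-1),\ z,\ -10z,\qquad
Q:\ (-10,0),\ (0,0),\ (1+1/\|z\|)z,\ -10z .
\]
Here $l_P>2$, and $l_Q=1+\|z\|$ tends to $1+\sqrt2$ as $\eta\to0$. Interpolating between the pairs
\[
(p_1,q_1),\quad (p_2,(-1-\eta,0)),\quad ((-1,0),q_2),\quad (p_3,q_3),\quad (p_4,q_4)
\]
gives a free matching. On the other hand, we can match $p_1,p_2,p_3$ to their projections on the first edge of $Q$, and then match $q_2$ to the origin, which lies on the last edge of $P$. So $P(\gamma_2)$ lies at or beyond the origin on that edge. The rest of $P$ is at distance at least $\|q_3\|>1$ from $q_3$, and the greedy algorithm wrongly answers ``No''.

\section{Optimization and Approximation}\label{sec:opt}

The corridor depends only on $r$, so it serves all thresholds below $r$ at once. This lets us compute the distance without a search over critical values. The \emph{portal} of a cell side is its point of least weight, given by the point of an edge nearest to a vertex. We use the monotone part of the vertex--edge graph of Har-Peled, Raichel and Robson~\cite{HRR}. In general their graph gives only a lower bound, but for long edges it suffices.

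\begin{theorem}[Optimization]\label{thm:opt}
Let $r=\min\{l_P/2,\,l_Q/(1+c_d)\}$. Then $\min\{\delta_F(P,Q),r\}$ can be computed in $O(n+m)$ time.
\end{theorem}

\begin{proof}
We may assume $r>0$, so (A) holds. Create one node for each side of a corridor cell, located at its portal. The left and bottom nodes of a cell are its \emph{entries}, and the right and top nodes are its \emph{exits}. Add $(1,1)$ as an entry of $C_{1,1}$ and $(n,m)$ as an exit of $C_{n-1,m-1}$. In each corridor cell, draw an arc from an entry to an exit if the segment between them is non-decreasing in both coordinates.

Let $D$ be the minimum, over directed routes from $(1,1)$ to $(n,m)$, of the largest weight of a node on the route, with $D=\infty$ if there is no route. The graph is acyclic and has linear size, so one pass over the corridor computes $D$. By convexity, each route is a matching whose width is its largest node weight. Hence $D\ge\delta_F(P,Q)$.

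If $\delta_F(P,Q)<r$, take an optimal matching. Its cell sequence lies in the corridor. Replace each point where it moves to the next cell by the portal of the side it crosses, which does not increase the weight. We check that consecutive nodes are joined by arcs. This is automatic from left to top, from bottom to right, out of $(1,1)$ and into $(n,m)$. If the matching crosses $C_{i,j}$ from left to right, then by Lemma~\ref{lem:forward} the point of $\overline{q_jq_{j+1}}$ nearest to $p_{i+1}$ does not precede the point nearest to $p_i$, so the arc exists. A crossing from bottom to top is symmetric, because $l_Q\ge2r$. Thus $D=\delta_F(P,Q)$ in this case, and in all cases $\min\{D,r\}=\min\{\delta_F(P,Q),r\}$.
\end{proof}

The optimization algorithm of~\cite{GMMW} assumes $\delta_F(P,Q)<\min\{l_P/2,\,l_Q/(1+\sqrt d)\}$, and the approximation algorithm assumes $\delta_F(P,Q)\le\min\{l_P/(2\sqrt d),\,l_Q/(2d)\}$. Both imply $\delta_F(P,Q)\le r$, so Theorem~\ref{thm:opt} returns the exact distance in both settings.

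\section{Data Structure for Decision Queries}\label{sec:ds}

As in~\cite{GMMW}, we speed up the greedy step with a tree of convex hulls. Store a sequence of $n$ points in the plane in the leaves of a balanced tree, and store at each node the convex hull of the points below it. Building this bottom-up takes $O(n\log n)$ time and space. A binary search on a hull tests whether the node has a point in a given halfplane. With $O(\log n)$ such tests we find the first point after a given index that lies in the halfplane. We call this $O(\log^2n)$-time operation a \emph{halfplane search}.

\begin{theorem}[Queries]
A plane curve $P$ can be preprocessed in $O(n\log n)$ time and space so that, given $Q$ and $\eps>0$ with $l_P>2\eps$ and $l_Q>(1+\sqrt2)\eps$, one can decide whether $\delta_F(P,Q)\le\eps$ in $O(m\log^2n)$ time.
\end{theorem}

\begin{proof}
Build one tree for the vertices $p_i$ and one for the vectors $p_i-p_{i-1}$. A query first checks that $(1,1)$ is free. By Theorem~\ref{thm:greedy}, it then suffices to compute $\gamma_{j+1}$ from $\gamma=\gamma_j$ in $O(\log^2n)$ time. If $\gamma=n$, then $\gamma_{j+1}$ does not exist, since $l_Q>2\eps$. Otherwise choose coordinates with $q_j=(0,0)$, $q_{j+1}=(L,0)$ and $p_i=(x_i,y_i)$, and let $g=\lfloor\gamma\rfloor+1$. Call $i\ge g$ \emph{good} if $p_i$ is within distance $\eps$ of $\overline{q_jq_{j+1}}$ and either $i=g$ or $x_i>x_{i-1}$. Let $k$ be the first index $i\ge g$ that is not good, or $k=n$ if there is none.

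By Lemma~\ref{lem:forward}, no free path from $(\gamma,j)$ in row $j$ gets beyond $k$. Conversely, the portals of the sides $\{i\}\times[j,j+1]$ for $g\le i<k$ extend $(\gamma,j)$ to a free path. From this path, every free point $(s,j+1)$ with $\gamma\le s\le k$ is reached by a segment within a cell. So $\gamma_{j+1}$ is the last $s\in[\gamma,k]$ with $P(s)\in B(q_{j+1},\eps)$, if there is one.

\emph{Finding $k$.} A good vertex lies in $B(q_j,\eps)$ if $x_i\le0$, and in $B(q_{j+1},\eps)$ if $x_i\ge L$. Neither ball contains two consecutive vertices. Test $g$ and $g+1$ directly; if both are good, then $x_{g+1}>0$. Four halfplane searches now find the first $i>g+1$ with $y_i>\eps$, $y_i<-\eps$, $x_i>L$ or $x_i\le x_{i-1}$. All indices from $g$ to $i-1$ are good, and $i$ and $i+1$ cannot both be good. So $k\in\{i,i+1\}$, or $k=n$ if there is no such $i$.

\emph{Finding $s$.} Only the last two edges of $P[\gamma,k]$ need to be inspected. Indeed, suppose that $P[\gamma,k-2]$ meets $B(q_{j+1},\eps)$. Its abscissa starts at most at $\eps<L-\eps$, is affine up to $g$, and increases from $g$ to $k-1$. Hence $L-\eps\le x_{k-2}<x_{k-1}$. If $x_{k-1}\ge L$, then $p_{k-1}$ is in the ball. Otherwise $p_{k-2}$ and $p_{k-1}$ lie in $[L-\eps,L]\times[-\eps,\eps]$. Being more than $2\eps$ apart, they lie on opposite sides of the $x$-axis, and their edge crosses the axis inside the ball. Either way $P[k-2,k-1]$ meets the ball.
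\end{proof}

\section{Discussion and Future Work}

For curves with long edges, one scan finds a linear number of cells that contain every narrow matching. The linear decision bound follows by counting these cells, and the greedy and exact algorithms both run inside them.

Two questions remain. The example in Section~\ref{sec:tight} limits only the greedy algorithm, so it would be interesting to know the complexity of the decision problem when $l_P>2\eps$ and $2\eps<l_Q\le(1+\sqrt2)\eps$. Also, Theorem~\ref{thm:opt} uses long edges on both curves. We do not know whether the exact distance can be computed in linear time assuming only $l_Q>4\,\delta_F(P,Q)$.

\end{document}
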